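\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3truecm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}[1]{\mathbf{1}_{#1}}

\begin{document}
\title[A short proof of the strict comparison for Lyapunov exponents]{A short proof of the strict comparison for the Lyapunov exponents of the simple random walk in random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kubota showed that the quenched and annealed Lyapunov exponents of the simple random walk in an i.i.d.~nonnegative potential on $\Z^d$ increase strictly when the law of the potential increases strictly in the stochastic order.
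We give a short proof that needs no coarse graining and no percolation estimate.
For $d \geq 2$, both results follow from one inequality for fractional moments, obtained by adding a two-step detour to a path and applying Jensen's inequality.
We also check that the extra hypothesis of the one-dimensional annealed result is always satisfied.
\end{abstract}

\maketitle

\section{Introduction}
This article concerns the Lyapunov exponents of the simple random walk on $\Z^d$ killed by an i.i.d.~nonnegative potential.
These are the exponential decay rates of the probability that the walk reaches a distant site alive.
Raising the potential cannot lower them, and Kubota~\cite{Kub20} proved that every nontrivial increase of its law raises them strictly.
Our purpose is to prove this by an elementary argument which, for $d \geq 2$, handles the quenched and annealed exponents at once.

\subsection{The model}
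Fix $d \geq 1$.
Under $P^x$, with expectation $E^x$, the process $(S_k)_{k=0}^\infty$ is the simple random walk on $\Z^d$ started from $x$, and $H(y):=\inf\{k \geq 0:S_k=y\}$.
The \emph{potential} $\omega=(\omega(z))_{z \in \Z^d}$ consists of i.i.d.~$[0,\infty)$-valued random variables, independent of the walk, for which we use the symbols $\P$ and $\E$.
Put
\begin{align*}
	e(0,y,\omega):=E^0\Biggl[ \exp\Biggl\{ -\sum_{k=0}^{H(y)-1}\omega(S_k) \Biggr\} \1{\{ H(y)<\infty \}} \Biggr] \in (0,1].
\end{align*}
The \emph{quenched} and \emph{annealed travel costs} are
\begin{align*}
	a(0,y,\omega):=-\log e(0,y,\omega),\qquad b(0,y):=-\log\E[e(0,y,\omega)].
\end{align*}
As in \cite{Kub20}, quenched statements in $d=1$ carry the standing assumption $\E[\omega(0)]<\infty$.
No moment is assumed in any other case.

The only result on the model that we quote is the one that defines the exponents.
It is due to Zerner~\cite[Proposition~4]{Zer98}, Mourrat~\cite[Theorem~1.1]{Mou12} and Flury~\cite[Theorem~A]{Flu07}.

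\begin{prop}\label{prop:lyaps}
There are deterministic norms $\alpha$ and $\beta$ on $\R^d$ (to be read as zero if $\omega(0)=0$ a.s.) such that for every $x \in \Z^d$, as $n \to \infty$,
\begin{align*}
	\frac{1}{n}a(0,nx,\omega) \to \alpha(x) \quad \text{in probability},\qquad
	\frac{1}{n}b(0,nx) \to \beta(x).
\end{align*}
\end{prop}

These are the \emph{quenched} and \emph{annealed Lyapunov exponents}.
We write $\alpha_\phi$, $\beta_\phi$ and $b_\phi$ when $\omega(0)$ has the distribution function $\phi$.

\subsection{Main results}
Let $F$ and $G$ be distribution functions on $[0,\infty)$.
Following \cite{Kub20}, $F$ \emph{strictly dominates} $G$ when $F \leq G$ and $F \not\equiv G$.
The next two statements are Theorems~1.4 and 1.5 of \cite{Kub20}.

\begin{thm}\label{thm:qu}
If $F$ strictly dominates $G$, then there is $C_1=C_1(d,F,G)>0$ with
\begin{align*}
	\alpha_F(x)-\alpha_G(x) \geq C_1\|x\|_1,\qquad x \in \R^d.
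\end{align*}
\end{thm}

\begin{thm}\label{thm:an}
Let $F$ strictly dominate $G$, and if $d=1$, let
\begin{align}\label{eq:add}
	F(0)<e^{-\beta_G(1)}.
\end{align}
Then there is $C_2=C_2(d,F,G)>0$ with
\begin{align*}
	\beta_F(x)-\beta_G(x) \geq C_2\|x\|_1,\qquad x \in \R^d.
\end{align*}
\end{thm}

The closing paragraph of \cite{Kub20} asks whether \eqref{eq:add} can ever fail.
It cannot, so this hypothesis may be deleted from Theorem~\ref{thm:an}.

\begin{prop}\label{prop:auto}
If $d=1$ and $F$ strictly dominates $G$, then \eqref{eq:add} holds.
\end{prop}

We now describe the earlier work and what we take from it.
The proof in \cite{Kub20} divides $\Z^d$ into large boxes, uses lattice animal bounds to show that every path meets many favorable boxes, and iterates an estimate along the entrance and exit times of these boxes.
For the annealed exponent in $d \geq 2$, it also needs large deviation bounds on the number and the duration of the visits to the boxes.
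None of these steps appears below.
We keep from \cite{Kub20} the standard monotone coupling and, in $d=1$, the distinction between small and large local times.

For Bernoulli potentials, Kubota~\cite{Kub23} later found a short route to explicit lower bounds, inspired by Wu and Feng~\cite{WuFen}.
In the quenched case, Russo's formula bounds the difference of the costs from below by a sum of probabilities of visiting single sites.
Our inequality \eqref{eq:jensen} is a bound of the same kind.
For general laws, however, one must rule out that the walk avoids the sites where the two potentials differ, and this is the role of our detour.
Proving strict inequalities by local modifications is a classical idea: see Kesten's pattern theorem~\cite{Kes63} and, for first passage percolation, van den Berg and Kesten~\cite{vdBKes93}.
It is also well known that moments of small order connect annealed and quenched exponents; see, for instance, Drewitz~\cite{Dre08}.
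Finally, Proposition~\ref{prop:auto} can also be extracted from the much finer renewal estimates of Kosygina and Mountford~\cite[Section~3]{KosMou12}.
We give a direct renewal argument.

\subsection{Organization of the paper}
Section~\ref{sect:pre} sets up the coupling.
Section~\ref{sect:multi} proves both theorems for $d \geq 2$, and its idea is the following.
In each hyperplane that a path crosses, the site just above its highest point is unvisited, so the weight of the path does not involve the potential there.
A detour of two steps makes the path visit this site, and independence then gives a fixed gain for each hyperplane.

Section~\ref{sect:one} treats $d=1$ and completes the proofs of the theorems.
Section~\ref{sect:disc}, which is not needed for them, proves Proposition~\ref{prop:auto}.

Throughout, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the usual norms on $\R^d$, $z_i$ is the $i$-th coordinate of $z$, and $\xi_i$ is the $i$-th coordinate vector.

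\section{Preliminary}\label{sect:pre}
From now on, $F$ strictly dominates $G$.
Take independent uniform random variables $(U(z))_{z \in \Z^d}$ on $(0,1)$ and set, for $\phi \in \{F,G\}$,
\begin{align*}
	\omega_\phi(z):=\inf\{ t \geq 0:\phi(t) \geq U(z) \},\qquad \Delta(z):=\omega_F(z)-\omega_G(z).
\end{align*}
Then $\omega_\phi$ is a potential with distribution function $\phi$.
We have $\Delta \geq 0$ because $F \leq G$, and $\P(\Delta(0)>0)>0$ because $F \not\equiv G$.
Consequently,
\begin{align*}
	\kappa:=\E\bigl[ \Delta(0)e^{-\omega_F(0)} \bigr] \in (0,1].
\end{align*}

\section{Strict inequalities in the multi-dimensional case}\label{sect:multi}
Let $d \geq 2$.
For $0<\theta \leq 1$, consider the cost
\begin{align*}
	c_\phi(y,\theta):=-\frac{1}{\theta}\log\E\bigl[ e(0,y,\omega_\phi)^\theta \bigr].
\end{align*}
Both theorems are limiting forms of the next inequality.

\begin{prop}\label{prop:key}
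For all $y \in \Z^d \setminus \{0\}$ and $0<\theta \leq 1$,
\begin{align*}
	c_F(y,\theta)-c_G(y,\theta) \geq \frac{\kappa}{8d^2}\,\|y\|_\infty \exp\biggl\{ -\frac{c_F(y,\theta)}{\|y\|_\infty} \biggr\}.
\end{align*}
\end{prop}

To prove it, fix $y$ and $\theta$, and put $N:=\|y\|_\infty$.
By lattice symmetry we may assume $y_1=N$.
Below, $\gamma=(\gamma_0,\dots,\gamma_{|\gamma|})$ ranges over the nearest-neighbor paths that start at $0$ and end at their first visit to $y$.
Write
\begin{align*}
	V(\gamma):=\sum_{k<|\gamma|}\omega_F(\gamma_k),\qquad
	w(\gamma):=(2d)^{-|\gamma|}e^{-V(\gamma)},\qquad
	Z:=\sum_\gamma w(\gamma)=e(0,y,\omega_F).
\end{align*}
For $z$ in the slab $\mathcal{S}:=\{ z \in \Z^d \setminus \{0\}:0 \leq z_1<N \}$, define
\begin{align*}
	A_z:=\sum_{\gamma \not\ni z}w(\gamma),\qquad
	B_z:=\sum_{\gamma \ni z}w(\gamma),\qquad
	D_z:=\frac{e^{-\omega_F(z-\xi_2)}}{4d^2}\sum_{\gamma \ni z-\xi_2,\ \gamma \not\ni z}w(\gamma).
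\end{align*}
Thus $Z=A_z+B_z$ and $D_z \leq A_z$, and $A_z>0$ since $\Z^d \setminus \{z\}$ is connected.
The pair $(A_z,D_z)$ is independent of $U(z)$.

The first lemma estimates the gain at a single site.

\begin{lem}\label{lem:detour}
For every $z \in \mathcal{S}$,
\begin{align*}
	\E\bigl[ \Delta(z)B_zZ^{\theta-1} \bigr] \geq \frac{\kappa}{2}\,\E\bigl[ D_zZ^{\theta-1} \bigr].
\end{align*}
\end{lem}
\begin{proof}
Take a path that visits $z-\xi_2$ but not $z$, and insert the two steps $z-\xi_2 \to z \to z-\xi_2$ at its first visit to $z-\xi_2$.
Neither site equals $y$, so the new path is admissible, and the weight is multiplied by $e^{-\omega_F(z-\xi_2)-\omega_F(z)}/(4d^2)$.
This map is injective, because deleting the two steps around the only visit to $z$ undoes it.
Therefore $t:=e^{-\omega_F(z)}D_z$ satisfies $t \leq B_z$.
Also $t \leq A_z$.
The function $u \mapsto u(A_z+u)^{\theta-1}$ is increasing on $[0,\infty)$, and so
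\begin{align*}
	B_zZ^{\theta-1}=B_z(A_z+B_z)^{\theta-1}
	\geq t(A_z+t)^{\theta-1}
	\geq \frac{1}{2}e^{-\omega_F(z)}D_zA_z^{\theta-1}.
\end{align*}
Multiply by $\Delta(z)$ and take expectations.
By independence, the right side becomes $(\kappa/2)\E[D_zA_z^{\theta-1}]$, and $A_z^{\theta-1} \geq Z^{\theta-1}$ finishes the proof.
\end{proof}

The second lemma is deterministic, and says that there is room for many detours.

\begin{lem}\label{lem:count}
We have $\sum_{z \in \mathcal{S}}D_z \geq NZ^{1+1/N}/(4d^2)$.
\end{lem}
\begin{proof}
Fix $\gamma$.
For each $0 \leq j<N$, among the sites of $\gamma$ with first coordinate $j$, choose a site $v_j$ with the largest second coordinate.
Then $z=v_j+\xi_2$ is not on $\gamma$, so $z \in \mathcal{S}$ and $\gamma$ appears in the sum defining $D_z$.
The $v_j$ are distinct sites of $\gamma$ other than $y$, whence $\sum_j\omega_F(v_j) \leq V(\gamma)$.
By convexity, $\sum_j e^{-\omega_F(v_j)} \geq Ne^{-V(\gamma)/N}$.
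Summing over $\gamma$ gives
\begin{align*}
	4d^2\sum_{z \in \mathcal{S}}D_z
	\geq N\sum_\gamma (2d)^{-|\gamma|}\bigl( e^{-V(\gamma)} \bigr)^{1+1/N}
	\geq NZ^{1+1/N}.
\end{align*}
The last step is Jensen's inequality, which applies as $\sum_\gamma(2d)^{-|\gamma|}=P^0(H(y)<\infty) \leq 1$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:key}]
Let $Z':=e(0,y,\omega_G)$.
Jensen's inequality for the probability weights $w(\gamma)/Z$, together with $\Delta \geq 0$, yields
\begin{align}\label{eq:jensen}
	\log\frac{Z'}{Z}
	=\log\sum_\gamma\frac{w(\gamma)}{Z}\exp\Biggl\{ \sum_{k<|\gamma|}\Delta(\gamma_k) \Biggr\}
	\geq \sum_{z \in \mathcal{S}}\Delta(z)\frac{B_z}{Z}.
\end{align}
Put $M:=\E[Z^\theta]$.
We apply Jensen's inequality for the probability measure $M^{-1}Z^\theta\,d\P$, then \eqref{eq:jensen}, and then the two lemmas:
\begin{align*}
	c_F(y,\theta)-c_G(y,\theta)
	&=\frac{1}{\theta}\log\E\biggl[ \frac{Z^\theta}{M}\Bigl( \frac{Z'}{Z} \Bigr)^\theta \biggr]
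	\geq \frac{1}{M}\sum_{z \in \mathcal{S}}\E\bigl[ \Delta(z)B_zZ^{\theta-1} \bigr]\\
	&\geq \frac{\kappa}{2M}\,\E\biggl[ Z^{\theta-1}\sum_{z \in \mathcal{S}}D_z \biggr]
	\geq \frac{\kappa N}{8d^2M}\,\E\bigl[ Z^{\theta+1/N} \bigr].
\end{align*}
Finally, $\E[Z^{\theta+1/N}] \geq M^{1+1/(\theta N)}=Me^{-c_F(y,\theta)/N}$, again by Jensen's inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:qu} and \ref{thm:an} for $\boldsymbol{d \geq 2}$]
Let $x \in \Z^d \setminus \{0\}$ and $\phi \in \{F,G\}$.
By Proposition~\ref{prop:lyaps} and bounded convergence, as $n \to \infty$,
\begin{align*}
	\frac{1}{n}c_\phi(nx,1/n)&=-\log\E\bigl[ e^{-a(0,nx,\omega_\phi)/n} \bigr] \to \alpha_\phi(x),\\
	\frac{1}{n}c_\phi(nx,1)&=\frac{1}{n}b_\phi(0,nx) \to \beta_\phi(x).
\end{align*}
So Proposition~\ref{prop:key} with $y=nx$ and $\theta=1/n$ gives
\begin{align*}
	\alpha_F(x)-\alpha_G(x) \geq \frac{\kappa}{8d^2}\|x\|_\infty e^{-\alpha_F(x)/\|x\|_\infty}
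	\geq \frac{\kappa e^{-L}}{8d^3}\|x\|_1,
\end{align*}
where $L:=\max\{ \alpha_F(v):\|v\|_\infty=1 \}<\infty$.
The choice $\theta=1$ gives the same with $\beta$ in place of $\alpha$.
Homogeneity and continuity extend both bounds to $\R^d$.
\end{proof}

\section{Strict inequalities in the one-dimensional case}\label{sect:one}
Let $d=1$.
By homogeneity, it is enough to obtain strict inequalities at $x=1$.
We use that $P^0$-a.s., $H(n)$ is finite and the walk visits each of $0,\dots,n-1$ before $H(n)$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:qu} for $\boldsymbol{d=1}$]
These visits give
\begin{align*}
	a(0,n,\omega_F)-a(0,n,\omega_G) \geq \sum_{z=0}^{n-1}\Delta(z).
\end{align*}
By the law of large numbers, $\alpha_F(1)-\alpha_G(1) \geq \E[\Delta(0)]>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:an} for $\boldsymbol{d=1}$]
Let $\Lambda_\phi(k):=\E[e^{-k\omega_\phi(0)}]$.
Then $\Lambda_F(k)<\Lambda_G(k)$ for all $k \geq 1$, and $\Lambda_F(k) \to F(0)$ as $k \to \infty$.
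By \eqref{eq:add}, we can fix $\rho$ with $F(0)<\rho<e^{-\beta_G(1)} \leq 1$.
For some $\epsilon \in (0,1)$,
\begin{align}\label{eq:interp}
	\Lambda_F(k) \leq \rho^\epsilon\Lambda_G(k)^{1-\epsilon},\qquad k \geq 1.
\end{align}
Indeed, this holds for every $\epsilon$ when $\Lambda_F(k) \leq \rho$, and for each of the finitely many remaining $k$ it holds once $\epsilon$ is small enough.

Let $\ell_z$ be the number of visits to $z$ before $H(n)$.
Independence gives $\E[e(0,n,\omega_\phi)]=E^0[\prod_z\Lambda_\phi(\ell_z)]$.
At least $n$ sites have $\ell_z \geq 1$, so \eqref{eq:interp} and Jensen's inequality imply
\begin{align*}
	\E[e(0,n,\omega_F)]
	\leq \rho^{\epsilon n}E^0\biggl[ \prod_z\Lambda_G(\ell_z)^{1-\epsilon} \biggr]
	\leq \rho^{\epsilon n}\,\E[e(0,n,\omega_G)]^{1-\epsilon}.
\end{align*}
Hence $\beta_F(1) \geq \epsilon\log(1/\rho)+(1-\epsilon)\beta_G(1)>\beta_G(1)$.
\end{proof}

\section{Discussion on the one-dimensional annealed situation}\label{sect:disc}
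It remains to see why \eqref{eq:add} is automatic.
The walk crosses a potential-free interval of length $j$ without returning to its starting point with probability $1/(2j)$, and these probabilities are not summable.

\begin{proof}[\bf Proof of Proposition~\ref{prop:auto}]
Write $\omega:=\omega_F$ and $p:=F(0)$.
Since $\beta_G(1) \leq \beta_F(1)<\infty$, it suffices to prove $pe^{\beta_F(1)}<1$, and we may assume $p>0$.
As $\P(\Delta(0)>0)>0$, we have $m:=\E[e^{-\omega(0)}\1{\{ \omega(0)>0 \}}]>0$.
Set $h(n,n):=1$ and, for $i<n$,
\begin{align*}
	h(i,n):=\1{\{ \omega(i)>0 \}}E^i\Biggl[ \exp\Biggl\{ -\sum_{k=0}^{H(n)-1}\omega(S_k) \Biggr\} \1{\{ S_k>i \text{ for } 1 \leq k \leq H(n) \}} \Biggr].
\end{align*}
This depends only on $\omega(i),\dots,\omega(n-1)$.
For $n \geq 1$,
\begin{align*}
	h(0,n) \geq \sum_{j=1}^n \1{\{ \omega(0)>0,\ \omega(z)=0 \text{ for } 0<z<j \}}\frac{e^{-\omega(0)}}{2j}\,h(j,n).
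\end{align*}
Indeed, at most one term on the right is nonzero.
By the gambler's ruin formula and the strong Markov property, that term is the contribution to $h(0,n)$ of the walks that do not return to $j$ between $H(j)$ and $H(n)$.
Thus $u_n:=\E[h(0,n)]$ satisfies $u_0=1$ and
\begin{align*}
	u_n \geq \sum_{j=1}^n\frac{mp^{j-1}}{2j}\,u_{n-j},\qquad n \geq 1.
\end{align*}
For $0<s<e^{\beta_F(1)}$, the series $u(s):=\sum_{n \geq 0}u_ns^n$ converges because $u_n \leq e^{-b_F(0,n)}$.
The recursion gives
\begin{align*}
	u(s) \geq 1+u(s)\,\frac{m}{2p}\sum_{j=1}^\infty\frac{(ps)^j}{j},
\end{align*}
so $\sum_{j \geq 1}(ps)^j/j \leq 2p/m$.
Letting $s \uparrow e^{\beta_F(1)}$, we conclude from the divergence of the harmonic series that $pe^{\beta_F(1)}<1$.
\end{proof}

\end{document}
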